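# A short proof of the dual Bonahon–Schläfli formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the variation formula for the dual volume of the convex core of a convex co-compact hyperbolic 3-manifold. A maximum principle shows that the core moves at bounded speed. In the smooth Schläfli formula this speed is multiplied by the extrinsic curvature, whose integral tends to zero at the core, so the motion of the core never has to be computed. A two-sided length comparison identifies the remaining term.

## 1. Statement and earlier work

Let $M$ be the interior of a compact 3-manifold with boundary $S$. Let $g_t$ be a family of complete, non-elementary, convex co-compact hyperbolic metrics on $M$, smooth in $(t,x)$. A smooth family of quasi-isometric convex co-compact manifolds takes this form after pulling back by diffeomorphisms. The surface $S$ may be disconnected or compressible, and $g_t$ may be Fuchsian.

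Let $C_t$ be the convex core of $g_t$. Its boundary, identified with $S$, carries a hyperbolic metric $m_t$ and a bending measured lamination $\mu_t$. Write $L_\mu(m)$ for the length of a measured lamination $\mu$ in the metric $m$, and set

$$
V^*(t)=\operatorname{Vol}(C_t)-\tfrac12L_{\mu_t}(m_t),
\qquad
\beta(t)=\iint \dot g_t(v,v)\,d\ell\,d\mu_t .
$$

Here $v$ is the unit tangent and $\ell$ the arclength along the leaves of $\mu_t$. The function $V^*$ is the *dual volume* of the core.

**Theorem.**

(a) *The function $V^*$ is $C^1$, and its derivative is $-\frac14\beta$.*

(b) *As $t\to0$, we have $L_{\mu_0}(m_t)=L_{\mu_0}(m_0)+\frac t2\beta(0)+O(t^2)$.*

*Consequently the dual Bonahon–Schläfli formula holds:*

$$
\frac{dV^*}{dt}(0)=-\frac12\,\frac{d}{dt}\Big|_{t=0}L_{\mu_0}(m_t)=-\frac12\,dL_{\mu_0}(\dot m). \tag{1}
$$

The last equality is the chain rule. The expression $dL_{\mu_0}(\dot m)$ makes sense because $L_{\mu_0}$ is analytic on Teichmüller space [K] and $t\mapsto m_t$ is differentiable [B2, Theorem 1]. These two facts are needed to state the formula in its customary form. We do not use them to prove (a), (b), or the first equality in (1).

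**Earlier proofs.** Formula (1) is due to Krasnov and Schlenker [KS, Lemma 2.2]. They deduced it from Bonahon's formula for the variation of $\operatorname{Vol}(C_t)$ [B1], which rests on the theory of transverse Hölder distributions. See [S] for a survey and [DS] for a recent application of the dual volume.

The simplest earlier proof I know is Mazzoli's [M]. He compares $C_t$ with a convex neighbourhood of $C_0$, using continuity and monotonicity of the dual volume; the latter is proved with Epstein surfaces. He computes limits through finitely bent approximations, and differentiates the length of $\mu_0$ realized in $(M,g_t)$ by rational approximation and holomorphy. Finally, he uses Bonahon's theorem that $\dot m$ equals the variation of the metric of a pleated surface with fixed pleating locus.

**What is new.** The contribution here is the proof, which needs none of the ingredients just listed. For (a), we follow the distance function of the *moving* core and need only know that it is Lipschitz in $t$. For (b), we squeeze $L_{\mu_0}(m_t)$ between two explicit integrals that agree up to $O(t^2)$.

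From [M] I take the idea of applying the smooth Schläfli formula of Rivin and Schlenker [RS] to equidistant surfaces, and the intermediate quantity $\beta$. That the core moves by $O(t)$ is also shown there, by a different argument. Lemmas 1, 2 and 4 below are classical in substance. All four lemmas are proved here, and no result of [B1], [KS] or [M] is used.

**Notation.** For a surface with outward unit normal $\nu$, let $I$ and $II$ be its fundamental forms, and put

$$
B=\nabla\nu,\qquad H=\operatorname{tr}B,\qquad P=H\,I-II .
$$

When a tensor on $M$ is paired with $I$, $II$ or $P$, it is first restricted to the surface. For a compact domain $N$ with $C^{1,1}$ boundary, put $\operatorname{Vol}^*(N)=\operatorname{Vol}(N)-\frac12\int_{\partial N}H\,da$.

## 2. A single convex core

Fix one metric $g$ and drop the index $t$. Let $r$ be the distance to $C$, and let $\Sigma_s=\{r=s\}$. We use the following basic facts [T, Chapter 8], [EM].

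* **(F1)** The bending locus $\lambda\subset S=\partial C$ is a geodesic lamination of zero area. Its leaves are geodesics of $M$, and its complement is totally geodesic. If $C$ is two-dimensional, then $\partial C$ means, as usual, the two sides of $C$, glued along the boundary curves with bending angle $\pi$.

* **(F2)** On $M\setminus C$ the function $r$ is locally $C^{1,1}$, with $|\nabla r|=1$ and $0\le\nabla^2r\le(\coth r)\,g$ almost everywhere. The nearest-point retraction $p:M\setminus C\to\partial C$ does not increase lengths of paths. It gives the identification of $\partial C$ with $S$: near infinity, $p$ is homotopic to the collar projection onto $S$.

* **(F3)** The support planes along a short arc transverse to $\lambda$ form a one-parameter family. By definition, the bending measure is the angle $\theta$ through which they turn. That is, it is the limit, over fine subdivisions, of the sums of the angles between consecutive planes.

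Let $E$ be the set of pairs $\xi=(v,n)$, where $v$ is a unit vector tangent to a leaf and $n$ is the outward unit normal of a support plane at the same point. Give $E$ the measure $\omega=\frac12\,d\ell\,d\theta$, where the factor $\frac12$ accounts for the two choices $\pm v$. This measure is invariant under sliding along the leaves, and it projects to $d\ell\,d\mu$ on $\lambda$. Its total mass is $L:=L_\mu(m)$.

Let $\gamma_\xi$ be the leaf with initial velocity $v$. In the hyperboloid model, define its *parallel* at distance $s$ by

$$
\gamma^s_\xi=(\cosh s)\,\gamma_\xi+(\sinh s)\,n .
$$

This curve lies in $\Sigma_s$, has speed $\cosh s$, and satisfies $p\circ\gamma_\xi^s=\gamma_\xi$. Its initial unit tangent $e$ is the parallel transport of $v$ over a distance $s$. So for any smooth 2-tensor $k$,

$$
k(e,e)=k(v,v)+O(s). \tag{2}
$$

The parallels fill the *bent part* $\Sigma_s\cap p^{-1}(\lambda)$, on which $\pm e$ is a continuous line field. The rest of $\Sigma_s$ is the *flat part*. Let $A=2\pi|\chi(S)|$ be the area of $S$.

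**Lemma 1.** *For $s>0$ and any smooth symmetric 2-tensor $k$,*

$$
\begin{aligned}
\operatorname{Area}(\Sigma_s)&=A\cosh^2s+L\sinh s\cosh s,\\
\int_{\Sigma_s}|\det B|\,da&=A\sinh^2s+L\sinh s\cosh s,\\
\int_{\Sigma_s}\langle k,P\rangle\,da&=\tanh s\int_{\Sigma_s}\langle k,I\rangle\,da+\int_Ek(e,e)\,d\omega .
\end{aligned}
$$

*Proof.* A point $x\in\Sigma_s$ determines the point $p(x)$ and the support plane there whose normal $n(x)$ points towards $x$. In the hyperboloid model,

$$
p=(\cosh s)\,x-(\sinh s)\,\nu,\qquad n=(\cosh s)\,\nu-(\sinh s)\,x .
$$

These maps are locally Lipschitz, and almost everywhere

$$
dp=\cosh s-(\sinh s)B,\qquad dn=(\cosh s)B-\sinh s .
$$

On the flat part $n$ is locally constant, so $B=\tanh s$. There $p$ scales lengths by $1/\cosh s$, so the flat part has area $A\cosh^2s$.

On the bent part $n$ is constant along the parallels, so $Be=(\tanh s)e$. The map $p$ sends the bent part into a set of zero area. By the area formula, $\det dp=0$ almost everywhere on it, so the other principal curvature is $\coth s$. Thus, almost everywhere on the bent part,

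$$
\det B=1,\qquad P=(\tanh s)\,I+\frac{e\otimes e}{\sinh s\cosh s}.
$$

All three formulas follow once we show that $da=\sinh s\cosh s\,d\ell\,d\theta$ on the bent part.

Near a point of the bent part, choose coordinates on $\Sigma_s$ with both coordinate directions transverse to $e$. Regard $\theta$ as a function of $x$ through the support plane with normal $n(x)$. Nearby planes with normals $n,n'$ meet at the angle $2\arcsin(|n-n'|/2)$. Hence, by (F3), $\theta$ changes by $\int|dn|$ along each coordinate segment. In particular $\theta$ is Lipschitz.

The function $\theta$ is locally constant on the flat part and constant along the parallels. So almost everywhere on the bent part,

$$
|\nabla\theta|=|dn(e^\perp)|=\cosh s\coth s-\sinh s=1/\sinh s .
$$

All but countably many level sets of $\theta$ consist of arcs of parallels, with length element $\cosh s\,d\ell$. The coarea formula gives the required expression for $da$. ∎

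**Lemma 2.** *Let $c$ be a smooth unit-speed arc in $(M,g)$ with geodesic curvature at most $\kappa<1$.*

(i) *If $r$ has a local maximum along $c$ at an interior point $x$, then $\tanh r(x)\le\kappa$.*

(ii) *The endpoints of a lift of $c$ to $\mathbb H^3$ are at distance at least $\sqrt{1-\kappa^2}\,\operatorname{length}(c)$.*

*Proof.* Lift to $\mathbb H^3$.

(i) We may assume $r(x)>0$. Let $u=\langle\,\cdot\,,n(x)\rangle$ be the hyperbolic sine of the signed distance to the support plane with normal $n(x)$. Then $u\le\sinh r$, with equality at $x$, so $u\circ c$ also has a local maximum there. Since $\nabla^2u=ug$ and $|\nabla u|^2=1+u^2$, at that point

$$
0\ge(u\circ c)''\ge\sinh r(x)-\kappa\cosh r(x).
$$

(ii) Let $b$ be a Busemann function whose gradient at the initial point $c(0)$ is $c'(0)$. Put $y=(b\circ c)'$. Since $\nabla^2b=g-db^2$, we have

$$
y(0)=1,\qquad y'\ge(1-y^2)-\kappa\sqrt{1-y^2}.
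$$

The right side is positive when $|y|<\sqrt{1-\kappa^2}$, so $y$ never falls below $\sqrt{1-\kappa^2}$. Integrate, and use that $b$ is 1-Lipschitz. ∎

## 3. The core moves at bounded speed

Let $r_t$ be the $g_t$-distance to $C_t$, and let $p_t$ be the corresponding retraction. Put $\rho_t=\min(r_t,1)$, and let $Y$ be the compact set $\{r_0\le3\}$.

**Lemma 3.** *There is a constant $K>0$ such that, for all small $t$ and $t'$,*

$$
\{r_t\le1\}\subset Y\qquad\text{and}\qquad|\rho_t-\rho_{t'}|\le K|t-t'|\ \text{ on }M .
$$

*Proof.* The metrics and their Christoffel symbols are smooth in $t$. Therefore:

$(*)$ Within $Y$, the $g_t$-length and $g_{t'}$-length of a path have ratio $1+O(|t-t'|)$, and $g_{t'}$-geodesics have $g_t$-curvature $O(|t-t'|)$.

Let $W$ be the preimage of $\{r_0<1\}$ in the universal cover. It is open and connected. Consider the pairs in $W\times W$ whose joining $g_t$-segment lies in $W$. They form a nonempty open set. For small $t$ this set is also closed in $W\times W$: a limit of such segments lies in $\{r_0\le1\}$, and by $(*)$ and Lemma 2(i) it cannot touch $\{r_0=1\}$. So $W$ is $g_t$-convex, and $C_t\subset\{r_0\le1\}$ by minimality of the core. With $(*)$, this gives the first claim.

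Now let $x$ maximize $r_t$ on $C_{t'}$. The convex hull of a limit set has no extreme point in $\mathbb H^3$, as one sees in the Klein model. So $x$ is interior to a $g_{t'}$-geodesic segment in $C_{t'}$. By $(*)$ and Lemma 2(i),

$$
\max_{C_{t'}}r_t=O(|t-t'|).
$$

If $r_{t'}(y)<1$, the $g_{t'}$-segment from $y$ to $C_{t'}$ lies in $Y$. Hence $r_t(y)\le r_{t'}(y)+O(|t-t'|)$. It follows that $\rho_t\le\rho_{t'}+O(|t-t'|)$ everywhere. Exchange $t$ and $t'$ to finish. ∎

## 4. The dual volume: proof of (a)

We first recall the smooth Schläfli formula [RS], in dual form.

**Lemma 4.** *Let $N_t\subset(M,g_t)$ be a smooth family of compact domains with smooth boundary, moving with outward normal speed $w$. Then*

$$
\frac d{dt}\operatorname{Vol}^*(N_t)=-\int_{\partial N_t}\Big(\tfrac14\langle\dot g_t,P\rangle+w\det B\Big)\,da .
$$

*Proof.* Pull the metrics back to a fixed domain $N$. Choose the diffeomorphisms so that boundary points move normally and Gaussian normal coordinates $(y,\sigma)$ near $\partial N$ do not depend on $t$. Let $h$ be the $t$-derivative of the pulled-back metric. Then $h(\partial_\sigma,\cdot)=0$ near $\partial N$, and $h=\dot g+2w\,II$ on $T\partial N$.

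Since $\operatorname{Ric}=-2g$ for all $t$, the linearization of scalar curvature [Be, 1.174] gives

$$
2\operatorname{tr}h=\operatorname{div}\,(d\operatorname{tr}h-\operatorname{div}h).
$$

On $\partial N$ we have $(\operatorname{div}h)(\nu)=-\langle h,II\rangle$. Differentiating $H=\partial_\sigma\log\sqrt{\det g}$ in $t$ gives $\partial_\sigma\operatorname{tr}h=2\dot H$. By the divergence theorem,

$$
4\,\frac d{dt}\operatorname{Vol}(N)=2\int_N\operatorname{tr}h\;d\mathrm{vol}=\int_{\partial N}\big(2\dot H+\langle h,II\rangle\big)\,da .
$$

On the other hand,

$$
2\,\frac d{dt}\int_{\partial N}H\,da=\int_{\partial N}\big(2\dot H+H\langle h,I\rangle\big)\,da .
$$

Subtract, and use $\langle II,P\rangle=2\det B$. ∎

We want to apply Lemma 4 to the domains $\{r_t\le s\}$. They are not smooth, so we average over $s$.

**Step 1: averaging.** Fix $0<\varepsilon<1$ and a smooth function $\psi\ge0$ with compact support in $(0,\varepsilon)$ and integral $1$. Put $\Psi(s)=\int_s^\infty\psi$. For a function $f(t,x)=f_t(x)$, define

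$$
\begin{aligned}
F_f(t)&=\int_M\Big(\Psi(f_t)-\tfrac12\psi(f_t)\,|\nabla f_t|\,H\Big)\,d\mathrm{vol}_t,\\
G_f(t)&=\int_M\psi(f_t)\,|\nabla f_t|\,\langle\dot g_t,P\rangle\,d\mathrm{vol}_t,\\
R_f(t)&=\int_M\psi(f_t)\,\dot f_t\,\det B\;d\mathrm{vol}_t .
\end{aligned}
$$

Here $H$, $P$ and $B$ refer to the level sets of $f_t$ in the metric $g_t$. Their second fundamental form is the restriction of $\nabla^2f_t/|\nabla f_t|$. By the coarea formula,

$$
F_f(t)=\int\psi(s)\operatorname{Vol}^*\{f_t\le s\}\,ds .
$$

Suppose that $f$ is smooth, equals $1$ outside a compact subset of $M$, and has $\nabla f_t\ne0$ on $f^{-1}(\operatorname{supp}\psi)$. Its level sets move with speed $w=-\dot f_t/|\nabla f_t|$. So Lemma 4 and the coarea formula give

$$
F_f'=-\tfrac14G_f+R_f . \tag{3}
$$

**Step 2: equation (3) holds for $f=\rho$, as distributions in $t$ near $0$.** By Lemma 3, $\rho$ is Lipschitz in $(t,x)$ and equals $1$ outside $Y$. By (F2), its second $x$-derivatives are locally bounded on the open set $U=\{(t,x):0<\rho<1\}$.

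We use an elementary fact. If functions with uniformly bounded second derivatives converge uniformly, then their first derivatives converge locally uniformly and their second derivatives converge weakly.

Mollify $1-\rho$ in $(t,x)$, using charts and a partition of unity. This gives smooth functions $f_j\to\rho$ uniformly, equal to $1$ outside a fixed compact subset of $M$. On compact subsets of $U$, the derivatives $\partial_tf_j$ and $D_x^2f_j$ converge boundedly and almost everywhere to those of $\rho$, and $D_xf_j\to D_x\rho$ uniformly. Since $|\nabla\rho_t|=1$ on $U$, equation (3) applies to $f_j$ for large $j$. By dominated convergence, $F_{f_j},G_{f_j},R_{f_j}$ tend to $F_\rho,G_\rho,R_\rho$ in $L^1_{\rm loc}(dt)$. This proves (3) for $\rho$.

Moreover, $F_\rho$ and $G_\rho$ are continuous. Indeed, their integrands are affine in $D_x^2\rho_t$, with coefficients continuous in $(t,x,\rho_t,D_x\rho_t)$. So the elementary fact applies to $\rho_t\to\rho_{t_0}$.

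**Step 3: let $\varepsilon\to0$.** Integrating the first formula of Lemma 1 over $0<s<1$ gives

$$
\tfrac12L_{\mu_t}(m_t)\sinh^21\le\operatorname{Vol}_{g_t}(Y).
$$

So $L_{\mu_t}(m_t)$ is bounded for small $t$. Lemma 1, with $k=g_t$ and $k=\dot g_t$, together with (2), now gives uniformly in $t$

$$
\begin{gathered}
\operatorname{Vol}^*\{r_t\le s\}=V^*(t)+O(s),\\
\int_{\{r_t=s\}}\langle\dot g_t,P\rangle\,da=\beta(t)+O(s),\qquad
\int_{\{r_t=s\}}|\det B|\,da=O(s).
\end{gathered}
$$

Average these against $\psi$, and recall that $|\dot\rho|\le K$ almost everywhere. We obtain, uniformly in $t$,

$$
F_\rho=V^*+O(\varepsilon),\qquad G_\rho=\beta+O(\varepsilon),\qquad R_\rho=O(\varepsilon)\ \text{ a.e.}
$$

Thus $V^*$ and $\beta$ are uniform limits of continuous functions, and (3) gives $(V^*)'=-\frac14\beta$ as distributions. A continuous function with continuous distributional derivative is $C^1$. Since any time can be taken as the origin, this proves (a). ∎

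## 5. The length: proof of (b)

The objects $E$, $\omega$, $\Sigma_s$ and $\gamma_\xi^s$ now refer to $g_0$. Fix a small $t\neq0$ and put $s=2K|t|$.

By Lemma 3, the set $\{r_0\ge s\}$ is disjoint from $C_t$. The surface $\Sigma_s$ can be pushed to infinity within this set. So by (F2), the maps $p_0,p_t:\Sigma_s\to S$ are homotopic.

Let $D_T(\xi)$ be the least $m_t$-length of a path in $S$ homotopic, with fixed endpoints, to $p_t\circ\gamma_\xi^s|_{[0,T]}$. Below, $O(1)$ denotes a quantity bounded independently of $\xi$ and $T$. We claim that

$$
L_{\mu_0}(m_t)=\lim_{T\to\infty}\frac1T\int_ED_T\,d\omega . \tag{4}
$$

By definition, $L_{\mu_0}(m_t)$ is obtained by isotoping the leaves to $m_t$-geodesics and integrating their $m_t$-length against $\mu_0$. Let $a_T(\xi)$ be the length of the geodesic arc into which this isotopy carries $\gamma_\xi|_{[0,T]}$. Fubini's theorem along the leaves gives

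$$
\int_Ea_T\,d\omega=T\,L_{\mu_0}(m_t).
$$

By compactness, the isotopy and the homotopy from $p_0$ to $p_t$ move points a bounded distance in the universal cover of each component of $S$. Since $p_0\circ\gamma_\xi^s=\gamma_\xi$, we get $D_T=a_T+O(1)$, which proves (4).

*Upper bound.* The retraction $p_t$ does not increase $g_t$-length, so

$$
D_T(\xi)\le\operatorname{length}_{g_t}\big(\gamma_\xi^s|_{[0,T]}\big).
$$

*Lower bound.* Paths that are homotopic in $\partial C_t$ are homotopic in $M$. So $D_T(\xi)$ is at least the $g_t$-distance between the endpoints of a lift of $p_t\circ\gamma_\xi^s|_{[0,T]}$ to the universal cover of $M$. This lift stays at bounded distance from a lift of $\gamma_\xi|_{[0,T]}$. By $(*)$, the $g_t$-curvature of $\gamma_\xi$ is at most some $\kappa=O(|t|)$. Lemma 2(ii) gives

$$
D_T(\xi)\ge\sqrt{1-\kappa^2}\;\operatorname{length}_{g_t}\big(\gamma_\xi|_{[0,T]}\big)-O(1).
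$$

Insert both bounds into (4). Since $\omega$ is invariant under sliding along the leaves,

$$
\sqrt{1-\kappa^2}\int_E|v|_{g_t}\,d\omega\ \le\ L_{\mu_0}(m_t)\ \le\ \cosh s\int_E|e|_{g_t}\,d\omega . \tag{5}
$$

The factors $\sqrt{1-\kappa^2}$ and $\cosh s$ are both $1+O(t^2)$. The vectors $v$ and $e$ have unit $g_0$-length. So by (2), both $|v|_{g_t}$ and $|e|_{g_t}$ equal

$$
1+\tfrac t2\,\dot g_0(v,v)+O(t^2),
$$

uniformly on $E$. Both ends of (5) therefore equal $L_{\mu_0}(m_0)+\frac t2\beta(0)+O(t^2)$. This proves (b), and with it formula (1). ∎
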